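# Lattice random walks with long-range jumps and no effective medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random walk on a chain with jump rates $K_{xy}/|x-y|^{1+\mu}$ and independent bond diffusivities $K_{xy}$. For finite mean and $\mu<2$, the effective medium is a Lévy flight with diffusivity $\langle K\rangle$. We treat infinite mean, with tail index $\alpha<1$, in the range $2/\alpha-1<\mu<2/\alpha$. We prove that the walk and its propagator have a scaling limit with dynamic exponent $\nu=\mu+2-2/\alpha$. The limit is a jump process in a medium that is still random: a stable random measure takes the place of $\langle K\rangle$. The tail of the averaged law has a second exponent, $\beta=\alpha(1+\mu)-1<\nu$. Consequently no translationally invariant master equation can serve as a reference model.

## I. Introduction

Superdiffusion in a disordered environment is often modeled by a master equation with random long-range rates. One then hopes to replace the environment by a homogeneous one with the same large-scale behavior. Thiel and Sokolov [1] did this with Bruggeman's effective medium approximation. They found that long links add like parallel conductances, so that the effective medium is a Lévy flight whose diffusivity is the arithmetic mean $\langle K\rangle$. The approximation broke down for Pareto-distributed $K$ without a mean. They left the correct description open, and conjectured that a suitable reference model might not exist.

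The arithmetic mean rule has since become a theorem. Mosco convergence was shown in [2], and in [3] for ergodic weights with finite mean and a negative moment. Ref. [4] proves a quenched invariance principle under higher moment conditions, and [5] gives convergence rates. The marginal case $\mu=2$ is treated in [6]. All these works require a finite mean and obtain a deterministic medium. Long-range percolation also has stable or Brownian limits in the cases solved in [7]. For its critical one-dimensional version, resistances are known to grow with a non-explicit exponent, and the scaling limit is posed as a problem in [8].

Random limiting media are known in one dimension for weak links, traps and Mott hopping [9], and for traps combined with long jumps [10]. In those cases the limit is a Brownian or stable motion after a random change of space or time. Here the disorder sits on pairs of distant sites, and that construction is not available.

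We show that parallel addition survives without a mean, but its outcome remains random on every scale. This answers the question of [1] in a window of exponents that continues the range $1<\mu<2$ to all $\alpha<1$. We have not found this limit in the literature.

Several tools are borrowed. The step from resistance bounds to paths follows the strategy of [11]. The hierarchy of links is modeled on [12]. Finding a good scale around every point is an idea from random planar geometry [13]. Missing links are bypassed as in [5].

Section II defines the models and states the results. We construct the continuum dynamics in Sec. III and prove convergence in Sec. IV. Section V treats the averaged propagator. Examples and a discussion follow, and two lattice estimates are proved in the Appendix.

## II. The Poisson network

### A. The lattice model

The walker $X(t)$ on $\mathbb Z$ obeys

$$\dot\rho(x;t)=\sum_{y\ne x}\frac{K_{xy}}{|x-y|^{1+\mu}}\,[\rho(y;t)-\rho(x;t)].\tag{1}$$

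The $K_{xy}=K_{yx}\ge0$ are independent and identically distributed. We assume only that $\mathbb P[K>u]$ is regularly varying at infinity with index $-\alpha$, where $0<\alpha<1$. Links may be absent or arbitrarily weak. Put

$$\nu=\mu+2-\frac2\alpha,\qquad \beta=\alpha(1+\mu)-1,\qquad \delta=\nu-1,\qquad\gamma=\frac\delta4 .$$

*Throughout we assume $1<\nu<2$.* Equivalently, $\alpha\mu<2<\alpha(1+\mu)$. Since $\beta=1+\alpha\delta$, we have $1<\beta<\nu$.

We write $P_x,E_x$ for the walker in a fixed environment, and $\mathbb P,\mathbb E$ when the environment is averaged as well. Constants $c,C$ may change from line to line.

Choose $b_N$ with $N^2\mathbb P[K>b_N]\to1$, and set

$$t_N=N^{2+\mu}/b_N=N^{\nu+o(1)},\qquad X^N(t)=X(t_Nt)/N .$$

The rescaled propagator is $\rho_N(x,y;t)=NP_x[X^N(t)=y]$. Lattice functions are interpolated linearly.

A *link* is a triple $e=(x_e,y_e,\kappa_e)$ with $x_e<y_e$ and $\kappa_e>0$. Its length is $\ell_e=y_e-x_e$, its conductance is $w_e=\kappa_e\ell_e^{-1-\mu}$, and $\nabla_ef=f(y_e)-f(x_e)$. When a link is said to meet, cover or lie in a set, we mean the interval $[x_e,y_e]$.

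Let $\Pi_N$ consist of the links $(x/N,y/N,K_{xy}/b_N)$ with $K_{xy}>0$. The Dirichlet form of $X^N$, for the scalar product $(f,g)_N=N^{-1}\sum_xf(x)g(x)$, is

$$\mathcal E_N(f)=\sum_{e\in\Pi_N}w_e(\nabla_ef)^2 .$$

### B. The continuum model

Let $\Pi$ be the Poisson process of links with intensity $dx\,dy\,\alpha\kappa^{-1-\alpha}d\kappa$. Define

$$\mathcal E(f)=\sum_{e\in\Pi}w_e(\nabla_ef)^2=\iint_{x<y}\frac{[f(x)-f(y)]^2}{|x-y|^{1+\mu}}\,\Lambda(dx,dy).\tag{2}$$

Here $\Lambda$ has an atom of mass $\kappa_e$ at $(x_e,y_e)$, and is thus a one-sided $\alpha$-stable random measure. The Lévy flight of [1] has the same energy with $\Lambda=\langle K\rangle\,dx\,dy$. The domain $\mathcal F$ consists of all locally $\gamma$-Hölder $f\in L^2(\mathbb R)$ with $\mathcal E(f)<\infty$.

The law of $\Pi$ is invariant under translations, reflections and the map

$$(x,y,\kappa)\mapsto(rx,ry,r^{2/\alpha}\kappa),\quad\text{which sends}\quad w\mapsto r^{-\delta}w.\tag{3}$$

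For a link of length $\ell$ and any $v>0$,

$$\int_0^\infty\min(1,w/v)\,\alpha\kappa^{-1-\alpha}d\kappa=\frac{v^{-\alpha}\ell^{-1-\beta}}{1-\alpha}.\tag{4}$$

### C. Main results

**Theorem 1.** *Almost surely, $(\mathcal E,\mathcal F)$ is a regular Dirichlet form. It defines a conservative Markov process $Y$ from every starting point, with a jointly continuous propagator $\rho(x,y;t)$. The pair formed by the $P_0$-law of $X^N$ and by $\rho_N$ converges in distribution to the pair formed by the $P_0$-law of $Y$ and by $\rho$.*

Path laws carry the topology of weak convergence on Skorokhod space ($J_1$). Propagators carry that of locally uniform convergence on $\mathbb R^2\times(0,\infty)$. In particular, the disorder-averaged path laws converge.

**Theorem 2.** *Let $Y(0)=0$. Under the averaged law, $Y(t)$ is distributed as $t^{1/\nu}Y(1)$, and*

$$c\,\big(t^{1/\nu}/R\big)^{\beta}\le\mathbb P[\,|Y(t)|>R\,]\le C\,\big(t^{1/\nu}/R\big)^{\beta}\qquad\text{for }R\ge t^{1/\nu}.\tag{5}$$

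*The $P_0$-law of $Y$ is not deterministic. No sequence of symmetric, translationally invariant master equations, however rescaled, has propagators converging to the averaged law of $Y(t)$ for all $t>0$.*

## III. Construction of the continuum dynamics

Sums like (2) can be infinite even for smooth functions. The main task is to find simple test functions and to show that they approximate all of $\mathcal F$. Otherwise, details of the lattice could survive in the limit.

### A. Stiff links

With $\bar\ell=\min(\ell,1)$, define the *cost* of a link as

$$q_e=\min(\bar\ell_e,\,w_e\bar\ell_e^{\,2}).$$

By (4), the mean cost per unit area of endpoints is $C\ell^{1-\alpha\mu}$ for $\ell\le1$ and $C\ell^{-\alpha(1+\mu)}$ for $\ell>1$. The links meeting $[-L,L]$ therefore have a total cost of finite mean.

For $\epsilon\le1$, call a link *$\epsilon$-stiff* if $\ell_e\le\epsilon$ and $w_e\ell_e>1$. Let $S_\epsilon$ be the set covered by such links. A stiff link has cost $\ell_e$, so $|S_\epsilon\cap[-L,L]|\to0$ as $\epsilon\to0$.

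Let $\mathcal D$ be the vector space of compactly supported Lipschitz functions whose derivative vanishes almost everywhere on some $S_\epsilon$. For such $f$ and $\epsilon$,

$$w_e(\nabla_ef)^2\le C_f\,q_e\qquad\text{whenever }q_e<\epsilon,\tag{6}$$

where $C_f=\max(\operatorname{Lip}f,2\|f\|_\infty)^2$. Indeed, either $q_e=w_e\bar\ell_e^{\,2}$, or the link is stiff and $\nabla_ef=0$. Only finitely many links that meet the support have $q_e\ge\epsilon$. Hence $\mathcal D\subset\mathcal F$.

A compactly supported Lipschitz function $F$ can be *flattened* on a set $S$. Put

$$\eta=\int_S|F'|,\qquad F_1(x)=\int_{-\infty}^xF'\mathbf 1_{S^c},\qquad F^S=\operatorname{sgn}(F_1)\,(|F_1|-\eta)_+ .$$

Then $|F^S|\le|F|$, $\operatorname{Lip}F^S\le\operatorname{Lip}F$ and $\|F^S-F\|_\infty\le2\eta$. The derivative of $F^S$ vanishes almost everywhere on $S$. Taking $S=S_\epsilon$ shows that $\mathcal D$ is uniformly dense in $C_c(\mathbb R)$.

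### B. The energy controls oscillations

For a compact interval $I$, let $[f]_I$ be the $\gamma$-Hölder seminorm, and put

$$\Gamma_I(f)=\sup_{e\subset I}\ell_e^\gamma w_e(\nabla_ef)^2 .$$

*There is a random variable $M_I$ such that every $\gamma$-Hölder function satisfies*

$$[f]_I^2\le M_I\,|I|^\gamma\,\Gamma_I(f).\tag{7}$$

*It depends only on the links inside $I$, its law does not depend on $I$, and all its moments are finite.*

By (3) it suffices to treat $I=[0,1]$. Fix an integer $m$ with $m^\gamma>2$. At level $n$, divide $I$ into $m^n$ equal closed cells. Two cells are *siblings* if they lie in the same cell of level $n-1$. Let $o_n$ be the largest oscillation of $f$ on a cell of level $n$.

If all siblings of level $n$ are joined by links with $|\nabla_ef|\le A_n$, the triangle inequality gives

$$o_{n-1}\le A_n+2o_n.\tag{8}$$

We look for links with $\ell_e^\gamma w_e\ge m^{2\gamma n}/u$. Since $1+\mu=4\gamma+2/\alpha$, a link between siblings qualifies if $\kappa_e\ge Cu^{-1}m^{-n(\gamma+2/\alpha)}$. The number of such links between two given siblings is Poisson with mean $cu^\alpha m^{\alpha\gamma n}$. The probability that some pair at some level has none is thus at most

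$$\sum_{n\ge1}m^{n+1}\exp(-cu^\alpha m^{\alpha\gamma n}),$$

which decays faster than any power of $u$. Let $Z$ be the smallest integer $u$ for which no pair fails. Then (8) holds with $A_n=(Z\Gamma_I)^{1/2}m^{-\gamma n}$.

Now iterate (8). The remainder $2^jo_{n+j}$ tends to zero, because $f$ is $\gamma$-Hölder and $m^\gamma>2$. We obtain $o_n\le C(Z\Gamma_I)^{1/2}m^{-\gamma n}$. Points at distance at most $m^{-n}$ lie in equal or adjacent cells, so (7) holds with $M_I=CZ$.

In particular, $[f]_{[-L,L]}\le H\mathcal E(f)^{1/2}$ with a finite random $H$. Comparing $f(x)$ with its average over $[x-r,x+r]$ gives

$$|f(x)|\le Hr^\gamma\mathcal E(f)^{1/2}+r^{-1/2}\|f\|,\qquad |x|\le L-1,\quad 0<r\le1,\tag{9}$$

where $\|\cdot\|$ is the $L^2$ norm. Cauchy sequences for $\mathcal E+\|\cdot\|^2$ therefore converge in the local Hölder norms. By Fatou's lemma the form is closed. It is clearly Markovian.

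### C. Good scales

Let $r_n=4^{-n}$ for $n\in\mathbb Z$, and $B(x,r)=[x-r,x+r]$. Given a constant $A$, call $(x,n)$ *good* if both of the following hold.

- **(G1)** There is $\chi\in\mathcal D$ with $0\le\chi\le1$, equal to one on $B(x,r_n)$ and zero outside $B(x,2r_n)$, such that $\mathcal E(\chi)\le Ar_n^{-\delta}$.
- **(G2)** On $B=B(x,4r_n)$, every $\gamma$-Hölder function satisfies $(\operatorname{osc}_Bf)^2\le Ar_n^{3\gamma}\Gamma_B(f)$.

*There are $A<\infty$ and $\lambda<1/4$ such that, for every $x$ and all $n_0\le n_1$,*

$$\mathbb P[\text{no }(x,n)\text{ with }n_0\le n\le n_1\text{ is good}]\le\lambda^{n_1-n_0+1}.\tag{10}$$

To prove this, put a link in *class $j$* if the larger of its endpoints' distances from $x$ lies in $(r_j,4r_j]$. Different classes are independent. Let $I_j^\pm=x\pm[r_j,4r_j]$. All links inside these two intervals have class $j$.

Fix a large $u$. We say that class $j$ *spoils* scale $n$ in the following three cases.

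(a) $n=j$, and

$$\sum_{e\text{ of class }j}\frac{\ell_e}{r_j}\min\!\Big(1,\frac{w_e\ell_e}{u\,r_j^{1-\delta}}\Big)>\frac14 .$$

(b) $n>j$, and the class-$j$ links with an endpoint in $B(x,2r_n)$ have total conductance above $ur_n^{-\delta}4^{-\gamma(n-j)}$.

(c) $n\le j$, and $\max(M_{I_j^+},M_{I_j^-})>u\,4^{\gamma(j-n)}$.

*An unspoiled scale $n$ is good.* By (a), the class-$n$ links with $w_e\ell_e>ur_n^{1-\delta}$ cover a length of at most $r_n/4$. For small $\epsilon$, the set $S_\epsilon$ covers at most another $r_n/4$ of $B(x,2r_n)$. We can therefore choose $\chi$ with slope at most $2/r_n$ and with zero slope on both sets.

By (a) again, the remaining links of class $n$ contribute at most $ur_n^{-\delta}$ to $\mathcal E(\chi)$. By (b), the classes $j<n$ contribute at most $Cur_n^{-\delta}$. The classes $j>n$ contribute nothing. This proves (G1).

By (c) and (7), for $j\ge n$,

$$(\operatorname{osc}_{I_j^\pm}f)^2\le Cu\,r_n^{3\gamma}4^{-2\gamma(j-n)}\Gamma_B(f).$$

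Summing the square roots, and using continuity at $x$, proves (G2).

*Long runs of spoiled scales are unlikely.* By (3), (4) and Markov's inequality, case (a) has probability at most $Cu^{-\alpha}$. In case (b), the links have length at least $r_j/2$, and their endpoints range over an area of at most $24r_nr_j$. By (4), the probability is at most

$$Cr_nr_j\,r_j^{-2-\alpha\delta}\big(ur_n^{-\delta}4^{-\gamma(n-j)}\big)^{-\alpha}=Cu^{-\alpha}4^{-(1+3\alpha\gamma)(n-j)} .$$

Case (c) has probability at most $C_pu^{-\alpha}4^{-p(j-n)}$ for every $p$.

Let $J_j$ be the smallest integer interval containing $j$ and all scales spoiled by class $j$. It is taken to be empty if class $j$ spoils nothing. These intervals are independent and almost surely finite. For $a,b\ge0$,

$$\mathbb P\big[J_j=[j-a,j+b]\big]\le Cu^{-\alpha}4^{-(1+2\alpha\gamma)(a+b)} .$$

When both $a$ and $b$ are positive, this follows from a weighted geometric mean of the bounds for (b) and (c), with $p$ large.

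Put $\lambda_0=4^{-1-\alpha\gamma}$. For a fixed segment $\Sigma$ of $t$ consecutive scales we get

$$\sum_j\mathbb P[J_j\supset\Sigma]\le Cu^{-\alpha}\sum_{i\ge t-1}(i+1)^2\,4^{-(1+2\alpha\gamma)i}\le Cu^{-\alpha}\lambda_0^t .$$

Suppose all scales in $[n_0,n_1]$ are spoiled. Going from left to right, we can cut this range into segments contained in intervals $J_j$ with distinct $j$. By independence, summing over all ways of cutting bounds the probability by $[\lambda_0(1+Cu^{-\alpha})]^{n_1-n_0+1}$. For large $u$ the bracket is below $1/4$, which proves (10).

Two almost sure consequences follow.

First, $(0,n)$ is good for arbitrarily negative $n$. This gives cutoffs $\chi\in\mathcal D$ that equal one on arbitrarily large intervals and have arbitrarily small energy.

Second, fix $n_0$ and $L$. The grid $r_{n_1}\mathbb Z\cap[-L-1,L+1]$ has $O(4^{n_1})$ points, and $4\lambda<1$. So for some $n_1$, every grid point has a good scale in $[n_0,n_1]$. Hence *$[-L,L]$ is covered by the interiors of finitely many intervals $B(x_i,r_{n_i})$ with $(x_i,n_i)$ good and $n_i\ge n_0$.*

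### D. The test functions are dense

We show that *$\mathcal D$ is dense in $\mathcal F$ for the norm $(\mathcal E+\|\cdot\|^2)^{1/2}$.*

Truncation reduces the claim to bounded $f$. For the large cutoffs just found,

$$\mathcal E(f-\chi f)\le2\sum_ew_e[1-\chi(x_e)]^2(\nabla_ef)^2+2\|f\|_\infty^2\mathcal E(\chi)\to0 .$$

Splitting into positive and negative parts, we may assume that $f\ge0$ has compact support.

Cover the support as above, and discard intervals until the cover is minimal. Then no point lies in three of the open intervals. Let $\chi_i$ be the cutoffs from (G1), and put

$$B_i=B(x_i,2r_{n_i}),\qquad m_i=\min_{B_i}f,\qquad D_i=\operatorname{osc}_{B_i}f .$$

Define

$$g(z)=\max\Big(0,\ \max_{i:\,z\in B_i}[m_i+D_i\chi_i(z)]\Big).$$

On $B(x_i,r_{n_i})$, the $i$-th term equals $\max_{B_i}f$. Hence $f\le g\le f+\max_iD_i$.

To see that $g\in\mathcal D$, let $z$ be an endpoint of $B_i$. Outside $B_i$, the $i$-th term would equal $m_i\le f(z)$. Including it there does not change the maximum near $z$. This is clear if $f(z)=0$. If $f(z)>0$, another term is constant and at least $f(z)$ near $z$. So $g$ is locally a maximum of finitely many Lipschitz functions that are flat on a common $S_\epsilon$.

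Now take points $a,b$ with $g(a)>g(b)$, and let $i$ attain the maximum at $a$. If $b\in B_i$, then

$$g(a)-g(b)\le D_i[\chi_i(a)-\chi_i(b)].$$

If $b\notin B_i$, then $\chi_i(b)=0$ and

$$g(a)-g(b)\le f(a)-f(b)+D_i\chi_i(a).$$

In both cases $|\nabla_eg|\le|\nabla_ef|+\max_iD_i|\nabla_e\chi_i|$. Therefore

$$\mathcal E(g)^{1/2}\le\mathcal E(f)^{1/2}+\Big[\sum_iD_i^2\,\mathcal E(\chi_i)\Big]^{1/2}.$$

By (G1) and (G2),

$$D_i^2\,\mathcal E(\chi_i)\le A^2\sum_{e\subset B(x_i,4r_{n_i})}(\ell_e/r_{n_i})^\gamma\,w_e(\nabla_ef)^2 .$$

Because the cover is minimal, a given link occurs for at most ten indices $i$ of each scale. It occurs only for scales with $8r_{n_i}\ge\ell_e$. The geometric series over scales gives

$$\sum_iD_i^2\,\mathcal E(\chi_i)\le C\sum_{\ell_e\le8r_{n_0}}w_e(\nabla_ef)^2\longrightarrow0\qquad(n_0\to\infty).$$

Thus $g\to f$ uniformly, with bounded supports, and $\limsup\mathcal E(g)\le\mathcal E(f)$. In the Hilbert space $\ell^2(w)$, pointwise convergence together with this norm bound implies $\mathcal E(g-f)\to0$. This proves the claim.

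The form is therefore regular and has an associated Hunt process $Y$ [14, Theorem 7.2.1]. By (9), every point has positive capacity. So there are no exceptional starting points, and the resolvent $G_sg$ of $Y$ is the continuous version of the $L^2$ resolvent [14, Theorem 4.2.3]. The large cutoffs show that the form is recurrent, and hence conservative [14, Sec. 1.6].

## IV. The scaling limit

### A. Coupling the environments

Let $\mathcal C(L,h)$ be the compact set of links that meet $[-L,L]$ and have $\ell,\kappa\in[1/h,h]$. Let $Q_N(L,h)$ be the total cost of all other links of $\Pi_N$ that meet $[-L,L]$. Let $H_N(L)$ be the best constant in $[f]_{[-L,L]}\le H\mathcal E_N(f)^{1/2}$ for lattice functions. The Appendix shows that

$$\lim_{h\to\infty}\limsup_N\mathbb E\,Q_N(L,h)=0,\qquad \lim_{u\to\infty}\limsup_N\mathbb P[H_N(L)>u]=0.\tag{11}$$

Since $N^2\mathbb P[K>b_Nv]\to v^{-\alpha}$, the Poisson limit theorem for independent arrays gives $\Pi_N\to\Pi$ in distribution, in the vague topology.

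From any subsequence, extract a further one along which $\Pi_N$ and all the variables $Q_N(L,h),H_N(L)\in[0,\infty]$, with integer $L,h$, converge jointly in law. By Skorokhod's representation theorem we may assume almost sure convergence. Then:

1. The links in each $\mathcal C(L,h)$ converge one by one to those of $\Pi$.
2. $\lim_h\lim_NQ_N(L,h)=0$, by (11), Fatou's lemma and monotonicity in $h$.
3. $\lim_NH_N(L)<\infty$, so (9) holds on the lattice uniformly for large $N$.

It suffices to prove convergence for almost every realization of this coupling.

### B. The resolvent

If $f_N\to f$ locally uniformly, property 1 gives

$$\mathcal E(f)\le\liminf_N\mathcal E_N(f_N).\tag{12}$$

Conversely, *every $f\in\mathcal D$ is the uniform limit of functions $f_N$ with $|f_N|\le|f|$ and $\mathcal E_N(f_N)\to\mathcal E(f)$.*

To see this, let $f$ be supported in $[-L,L]$ and flat on $S_\epsilon$, with $\epsilon$ rational. Obtain $f_N$ by flattening $f$ on the set $S^N_\epsilon$ covered by the $\epsilon$-stiff links of $\Pi_N$. The stiff links in $\mathcal C(L,h)$ converge, since almost surely no link of $\Pi$ has $\ell=\epsilon$ or $w\ell=1$. The other stiff links meeting $[-L,L]$ have total length at most $Q_N(L,h)$. Hence $|(S_\epsilon^N\setminus S_\epsilon)\cap[-L,L]|\to0$, and $f_N\to f$ uniformly.

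The energy in $\mathcal C(L,h)$ converges. By (6), the remaining energy is at most $C_fQ_N(L,h)$ as soon as $Q_N(L,h)<\epsilon$. Property 2 completes the argument.

Now let $s>0$, and let $g_N\to g\in C_c(\mathbb R)$ uniformly, with supports in a fixed compact set. The lattice resolvent $u_N=G^N_sg_N$ minimizes

$$\mathcal J_N(v)=\mathcal E_N(v)+s\|v\|_N^2-2(g_N,v)_N$$

over the closure of the finitely supported functions. Since $\mathcal J_N(u_N)\le0$, its energy and norm are bounded. By property 3, every subsequence has a locally uniform limit point $u$. By (12) and Fatou's lemma, $u\in\mathcal F$.

Let $\mathcal J$ be the corresponding continuum functional. For every $f\in\mathcal D$,

$$\mathcal J(u)\le\liminf\mathcal J_N(u_N)\le\lim\mathcal J_N(f_N)=\mathcal J(f).$$

By Sec. III D, $u$ minimizes $\mathcal J$ over all of $\mathcal F$. Therefore

$$G^N_sg_N\to G_sg\quad\text{locally uniformly.}\tag{13}$$

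### C. The paths

Let $\tau_B$ be the exit time of $X^N$ from a bounded interval $B$, and put $\varphi(x)=E_xe^{-s\tau_B}$. For $\chi$ supported in $B$, test the equation for $\varphi$ with $\chi^2\varphi$. This gives

$$\mathcal E_N(\chi\varphi)+s\|\chi\varphi\|_N^2=\sum_ew_e\,\varphi(x_e)\varphi(y_e)(\nabla_e\chi)^2\le\mathcal E_N(\chi).$$

With (9) we obtain, for $|x|\le L-1$,

$$|\chi(x)|\,E_xe^{-s\tau_B}\le\big[H_N(L)\,r^\gamma+(rs)^{-1/2}\big]\,\mathcal E_N(\chi)^{1/2}.\tag{14}$$

First take $x=0$ and $r=s=1$, and use the lattice approximations of the large cutoffs. Their energies are arbitrarily small. So, up to any fixed time, $X^N$ stays in a bounded interval with probability arbitrarily close to one as $N\to\infty$. After averaging, the probability that $X$ explodes before time $t_N$ tends to zero. Since $t_N\to\infty$, the walk does not explode at all.

Next fix $\eta>0$ and a compact interval. Choose finitely many $\chi\in\mathcal D$, each supported in an interval of length $\eta$, whose maximum exceeds $3/4$ on the compact interval. Apply (14) to their lattice approximations, with $r=s^{-1/2}$ and $s\to\infty$. The probability of moving farther than $\eta$ within time $1/s$ then tends to zero. This holds uniformly in large $N$ and in starting points in the compact interval.

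These two bounds and the strong Markov property verify Aldous's tightness criterion [15].

For $g_1,\dots,g_n\in C_c$, the Laplace transform of $E_0\prod_ig_i(X^N(t_1+\dots+t_i))$ in $t_1,\dots,t_n$ equals

$$G^N_{s_1}\big(g_1G^N_{s_2}(g_2\cdots G^N_{s_n}g_n)\big)(0).$$

By (13), it converges to the same expression for $Y$. These transforms determine the law of a right-continuous process. Hence the path laws converge.

### D. The propagator

By the spectral theorem, the lattice semigroup satisfies

$$\mathcal E_N(P_t^Nv)+\|P^N_tv\|_N^2\le(1+1/t)\|v\|_N^2 .$$

By (9) and duality, $\|\rho_N(x,\cdot\,;t)\|_N$ is bounded uniformly in large $N$, locally in $x$ and $t>0$. The semigroup property then bounds the energy of $\rho_N(x,\cdot\,;t)$ and, again by the spectral theorem, the derivative $\partial_t\rho_N$.

Property 3 and symmetry make the $\rho_N$ locally bounded and equicontinuous. By (13), any limit point, integrated against $g\in C_c$, has Laplace transform $G_sg$. It is therefore the transition density of $Y$. This proves Theorem 1.

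## V. The averaged propagator

Under (3), energies scale as $r^{-\delta}$ and masses as $r$. Time thus scales as $r^\nu$, which is the self-similarity in Theorem 2.

Let $T$ be an independent exponential time of mean one. The density of $Y(T)$ is the Green function $G(x,y)$, the reproducing kernel of $\mathcal E+\|\cdot\|^2$. It is continuous by (7), and $G(0,0)>0$. We first show that $\mathbb P[|Y(T)|>R]\asymp R^{-\beta}$ for large $R$.

### A. Lower bound: one strong link

Put $\pi(z)=P_z[Y(T)>R]$. Adding a link $e$ with endpoints $x,y$ and conductance $w$ is a rank-one change of the form. It turns $\pi(0)$ into

$$\pi^e(0)=\pi(0)+\frac{[G(0,x)-G(0,y)]\,[\pi(y)-\pi(x)]}{w^{-1}+G(x,x)+G(y,y)-2G(x,y)}.\tag{15}$$

Choose $\eta>0$ and $A'<\infty$ such that, with probability at least $0.9$, both $G(0,x)\ge2\eta$ and $G(x,x)\le A'$ hold on $[0,\eta]$. Let $\mathcal A_R$ be the set of links with $x\in[0,\eta]$, $y\in[2R,3R]$ and $w\ge1$. Its intensity is of order $R^{-\beta}$.

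For a link in $\mathcal A_R$ we have three further facts.

- By stationarity, $G(y,y)\le A'$ with probability at least $0.9$.
- By stationarity, $\pi(x)\to0$ and $\pi(y)\to1$ in probability as $R\to\infty$, uniformly in $x$ and $y$.
- Since $\int G(0,y)\,dy=1$, we have $\mathbb P[G(0,y)>\eta]\le0.1$ for all $y$ outside a set of measure at most $10/\eta$.

For large $R$ and non-exceptional $y$, it follows that with probability at least $1/2$ the network has no link in $\mathcal A_R$ and

$$\pi^e(0)\ge c_0:=\frac{\eta}{2+4A'} .$$

The Mecke formula for Poisson processes [16] now gives

$$\mathbb P[\pi(0)\ge c_0]\ge\int_{\mathcal A_R}\mathbb P[\pi^e(0)\ge c_0,\ \Pi\cap\mathcal A_R=\emptyset]\,de\ge cR^{-\beta},$$

where $de$ is the intensity measure. This is the lower bound.

It also shows that the $P_0$-law is random. Otherwise $\pi(0)\ge c_0$ would hold for all large $R$, whereas $\pi(0)\to0$.

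### B. Upper bound: merging strong links

Take an integer $R$ and $F(x)=(1-|x|/R)_+$. The variational principle for the resolvent reads

$$\frac12\iint G(x,y)[F(x)-F(y)]^2\,dx\,dy=\min_{f\in\mathcal F}\big[\mathcal E(f)+\|f-F\|^2\big].\tag{16}$$

The mean of the left side is at least $(R/8)\,\mathbb P[|Y(T)|>2R]$. It suffices to find $f$ for which the right side has mean $O(R^{1-\beta})$.

For $i\le j$, let *block* $(i,j)$ contain the links from $[i,i+1]$ to $[j,j+1]$. Its span is $d=1+j-i$. With a large constant $u$, define

$$V_{ij}=\begin{cases}\sum_ew_e/u,& d\ge3,\\[2pt] \sum_e\min(\ell_e,\,w_e\ell_e^2/u),& d\le2,\end{cases}$$

where the sums run over the block. The $V_{ij}$ are independent. By (4), $\mathbb E\min(1,V_{ij})\le Cu^{-\alpha}d^{-1-\beta}$.

Call a block *strong* if $V_{ij}>1/8$. A strong block merges the integers $i,i+1,j,j+1$ into one cluster. Choose $u$ so large that the probabilities of being strong, summed over all blocks containing one of any four given integers, total at most $1/2$. Let $a_i$ be the minimum of $F$ over the cluster of $i$.

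Put $\theta(d)=\min(1,d^2/R^2)$. Since $\beta<2$,

$$\sum_d\theta(d)\,d^{-1-\beta}\le CR^{-\beta}.$$

Every point in the cluster of $i$ is reached by a chain of distinct strong blocks. For a chain of $n$ blocks with spans $d_1,\dots,d_n$, we have $\theta(\sum_td_t)\le n\sum_t\theta(d_t)$. Summing over all chains gives

$$\mathbb E[a_i-F(i)]^2\le C\sum_nn^22^{-n}R^{-\beta}\le CR^{-\beta}.\tag{17}$$

The left side vanishes for $|i|\ge R$.

Set $f(i)=a_i$. If $a_i=a_{i+1}$, let $f$ be constant on $[i,i+1]$. Otherwise no block involving this cell is strong. In the three blocks of span at most two that involve it, the links with $w_e\ell_e>u$ then cover a length of at most $3/8$. Interpolate monotonically, with zero slope on those links and slope at most $2|a_{i+1}-a_i|$ elsewhere.

Strong blocks carry no energy. Any other block carries at most $4uV_{ij}\Delta_{ij}^2$, where $\Delta_{ij}$ is the spread of $a_i,a_{i+1},a_j,a_{j+1}$. The set of strong blocks determines all $a_i$. Conditionally on that set, the remaining $V_{ij}$ have mean at most $Cd^{-1-\beta}$.

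Using (17) and $\sum_i[F(i+d)-F(i)]^2\le CR\,\theta(d)$, we find

$$\mathbb E\big[\mathcal E(f)+\|f-F\|^2\big]\le C\sum_i\mathbb E[a_i-F(i)]^2+CR\sum_d\theta(d)\,d^{-1-\beta}\le CR^{1-\beta}.$$

The function $f$ is Lipschitz, has compact support and has finite energy, so it belongs to $\mathcal F$. This is the upper bound.

### C. There is no reference model

Under the averaged law, $Y(T)$ is distributed as $T^{1/\nu}Y(1)$. Restricting to $T\ge1$ gives $\mathbb P[|Y(1)|>R]\le CR^{-\beta}$. Conversely, for every $t_0$,

$$cR^{-\beta}\le\mathbb P[|Y(1)|>Rt_0^{-1/\nu}]+CR^{-\beta}\int_{t_0}^\infty t^{\beta/\nu}e^{-t}\,dt .$$

Choosing $t_0$ large gives the matching lower bound. This proves (5).

The averaged law is symmetric, and $\beta<2$. For small $|k|^\nu t$, Eq. (5) therefore implies

$$-\ln\mathbb E\,e^{ikY(t)}\asymp|k|^\beta\,t^{\beta/\nu}.\tag{18}$$

Here the upper bound uses $1-\cos z\le\min(2,z^2)$. The lower bound uses the event $\epsilon<|kY(t)|\le1$, with $\epsilon$ small and fixed.

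For a symmetric, translationally invariant master equation, the left side of (18) is linear in $t$. Linearity is preserved under rescaling and under limits. Since $\beta/\nu<1$, it contradicts (18) as $t\to0$. This proves Theorem 2.

## VI. Examples

### A. Pareto distribution

For $\mathbb P[K>u]=(K_0/u)^\alpha$, $u\ge K_0$, we have $b_N=K_0N^{2/\alpha}$. Then $X(N^\nu t/K_0)/N$ converges to $Y(t)$.

For instance, $\mu=1.5$ and $\alpha=0.9$ give $\nu=23/18$ and $\beta=5/4$. A fit of the logarithm of the characteristic function to a linear law in time, as used in [1], cannot hold in the scaling limit, by (18).

### B. Diluted Pareto distribution

Suppose each link is present only with probability $p>0$. The limit is unchanged, except that $K_0$ becomes $p^{1/\alpha}K_0$. There is no percolation threshold. The dependence on $p$ is nonlinear, unlike that of the arithmetic mean.

### C. Superdiffusion caused by disorder

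For $\mu=7/2$ the clean chain diffuses normally. Pareto disorder with $\alpha=1/2$ gives $\nu=3/2$ and $\beta=5/4$. The walker then spreads as $t^{2/3}$, with a heavier tail than a Lévy flight of that scaling.

## VII. Summary and discussion

For $1<\mu+2-2/\alpha<2$, we have determined the large-scale dynamics of the chain (1) under an assumption on the upper tail of $K$ alone. The arithmetic mean of [1] is replaced by the stable random measure $\Lambda$. The typical displacement has exponent $1/\nu$, while rare strong links give the averaged propagator the tail exponent $\beta<\nu$.

This mismatch rules out every homogeneous Markovian reference model, and so confirms the conjecture of [1] in this window. A mismatch between scaling and tails is also known from diffusion on polymers [17], where it comes from correlated shortcuts. Here the links are independent.

The window enters at definite places. The condition $\nu>1$ lets the energy control point values. The condition $\nu<2$ makes the total cost of short links finite.

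Our results are one-dimensional, and the convergence is in distribution over the environment. They say nothing about $\nu\le1$ or $\nu\ge2$. In particular, the Pareto example simulated in [1], with $\mu=1.5$ and $\alpha=0.75$, has $\nu=5/6$ and is not covered. We have also not determined the amplitude of the tail in (5).

## Appendix: Lattice estimates

Fix $\alpha_-<\alpha<\alpha_+<1$ close to $\alpha$. Potter's bounds for regularly varying functions [18, Theorem 1.5.6], together with monotonicity for small arguments, give for large $N$

$$N^2\mathbb P[K>b_Nv]\le C\max(v^{-\alpha_-},v^{-\alpha_+})\qquad(v>0),\tag{A1}$$

$$N^2\mathbb P[K>b_Nv]\ge c\min(v^{-\alpha_-},N^2)\qquad(0<v\le1).\tag{A2}$$

**The cost.** Integrating (A1) shows that a pair of sites at rescaled distance $\ell$ has mean cost at most

$$CN^{-2}\ell^{1-\alpha_+\mu}\quad(\ell\le1),\qquad CN^{-2}\ell^{-\alpha_-(1+\mu)}\quad(\ell>1).$$

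At most $CN(L+\ell)$ such pairs meet $[-L,L]$. We may assume $\alpha_+\mu<2<\alpha_-(1+\mu)$. Very short and very long links therefore contribute arbitrarily little, uniformly in $N$. The same bounds show that the escape rates in (1) are almost surely finite.

In a fixed compact range of lengths, links with $\kappa<1/h$ have mean total cost $O(h^{\alpha_+-1})$. Those with $\kappa>h$ have mean total cost $O(h^{-\alpha_-})$. This proves the first part of (11).

**The Hölder constant.** Choose $u_0>0$ with $p_0=\mathbb P[K>u_0]>0$. Consider neighbors $x,x+1$ of the original lattice. We look for a site $z\in[x+2,x+(\ln N)^2]$ joined to both by links with $K>u_0$. There is none with probability at most $(1-p_0^2)^{(\ln N)^2-2}$. With probability tending to one, such a site thus exists for all $|x|\le LN$.

These links have rescaled conductance at least $N^{\delta-o(1)}$. Neighboring values of $f$ then differ by at most $N^{-3\gamma/2}\mathcal E_N(f)^{1/2}$. Consequently, in $[-L,L]$,

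$$|f(x)-f(y)|\le|x-y|^\gamma\,\mathcal E_N(f)^{1/2}\qquad\text{for }|x-y|\le N^{-1+\gamma/2}.\tag{A3}$$

For larger distances, subdivide $[-L,L]$ as in Sec. III B. Stop at the first level $n_*$ whose cells have length at most $N^{-1+\gamma/2}$. A link between siblings of level $n\le n_*$ has $w_e\ge m^{2\gamma n}/u$ if

$$\kappa_e\ge Cu^{-1}m^{-n(2\gamma+2/\alpha)} .$$

By (A2), for large $u$ the mean number of such links is at least $c\min(u^{\alpha_-}m^{\sigma n},N^\gamma)$. Here $\sigma=\alpha_-(2\gamma+2/\alpha)-2$, which is positive for $\alpha_-$ close to $\alpha$. The probability that some pair of siblings has no such link is at most

$$\sum_{n\le n_*}m^{n+1}\Big[e^{-cu^{\alpha_-}m^{\sigma n}}+e^{-cN^\gamma}\Big].$$

This tends to zero as $N\to\infty$ and then $u\to\infty$.

Outside these exceptional events, iterate (8) down to level $n_*$ with $A_n=(u\mathcal E_N(f))^{1/2}m^{-\gamma n}$, and bound the remainder by (A3). We obtain $H_N(L)\le Cu^{1/2}$. This proves the second part of (11).

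## References

[1] F. Thiel and I. M. Sokolov, *Effective medium approximation for lattice random walks with long-range jumps*, arXiv:1604.06621.

[2] Z.-Q. Chen, P. Kim and T. Kumagai, Probab. Theory Relat. Fields **155**, 703 (2013).

[3] F. Flegel and M. Heida, arXiv:1904.06889.

[4] X. Chen, T. Kumagai and J. Wang, arXiv:1805.04344.

[5] X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, arXiv:2306.15855.

[6] A. Bou-Rabee and P. Dario, arXiv:2604.21143; X. Chen, C. Gu and J. Wang, arXiv:2604.21162.

[7] N. Crawford and A. Sly, Ann. Probab. **41**, 445 (2013); N. Berger and Y. Tokushige, *Scaling limits for random walks on long range percolation clusters* (2024).

[8] J. Ding, Z. Fan and L.-J. Huang, arXiv:2504.21378; Z. Fan, L.-J. Huang and T. Kumagai, arXiv:2611.09427.

[9] K. Kawazu and H. Kesten, J. Stat. Phys. **37**, 561 (1984); L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002); D. A. Croydon, R. Fukushima and S. Junk, arXiv:2010.01779.

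[10] W. Barreto-Souza and L. R. G. Fontes, arXiv:1302.4758.

[11] D. A. Croydon, Ann. Inst. H. Poincaré Probab. Stat. **54**, 1939 (2018).

[12] M. Biskup, Ann. Probab. **32**, 2938 (2004).

[13] E. Gwynne and J. Miller, Invent. Math. **223**, 213 (2021).

[14] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011).

[15] D. Aldous, Ann. Probab. **6**, 335 (1978).

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.

[17] I. M. Sokolov, J. Mai and A. Blumen, Phys. Rev. Lett. **79**, 857 (1997).

[18] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
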